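\documentclass[leqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dv}{div}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
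\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}

\title[Equivariant K\"ahler models for bimeromorphic groups]
{Equivariant K\"ahler models for groups of bimeromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any group $G$ of bimeromorphic self-maps of a compact complex manifold $X$ in Fujiki's class $\mathcal{C}$.
We prove that $G$ acts holomorphically on some K\"ahler model of $X$ if and only if the orbit of some big $(1,1)$-class spans a finite-dimensional space.
This happens if and only if, on some model, every element of $G$ is resolved by a bounded number of blowups along connected smooth centres.
A third criterion is given in terms of Lelong numbers.

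This extends the theorem of Jia and Meng on automorphisms fixing a big class, Weil's regularization of groups of bounded degree, and the base point criterion for surfaces.
As an application, the bimeromorphic maps fixing a big class form a Lie group with finitely many components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq 2$ in \emph{Fujiki's class $\mathcal{C}$}, and $\Bim(X)$ is its group of bimeromorphic self-maps.
A \emph{model} of $X$ is a compact complex manifold $Y$ together with a bimeromorphic map $Y\dashrightarrow X$, through which we identify $\Bim(Y)$ with $\Bim(X)$.
For a subgroup $G\leq\Bim(X)$, a \emph{$G$-equivariant K\"ahler model} is a K\"ahler model $\widetilde X$ with $G\leq\Aut(\widetilde X)$.

Which groups have such a model?
Jia and Meng \cite[Theorem~1.1]{JM} constructed one under two hypotheses: $G$ acts holomorphically on $X$, and $G$ fixes a big $(1,1)$-class.
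Whether the first hypothesis suffices is a question of Meng, Perroni and Zhang \cite[Question~1.4]{MPZ}.
A positive answer is stated by Kim \cite[Theorem~1.1]{Kim}.
Bakhtary \cite{Bak} points out a gap in that argument and settles the Moishezon case.
In all these works the group is given with a holomorphic action on a compact space.
We drop both hypotheses and give conditions which are necessary as well as sufficient.

We need two pieces of notation.
First, let
\[
 \bH^{1,1}\coloneqq\varinjlim_Y H^{1,1}(Y,\R)
\]
be the direct limit over all models, under pullback.
The group $\Bim(X)$ acts linearly on $\bH^{1,1}$ and preserves the cone of big classes.
Second, a \emph{resolution} of $g\in\Bim(X)$ on a model $Y$ is a bimeromorphic holomorphic map $\pi\colon W\to Y$ from a model such that $q\coloneqq g\circ\pi$ is holomorphic.
Write $K_q$ for the divisor of the Jacobian of $q$.
If $\omega$ is a K\"ahler form on $Y$, put
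\[
 T_g\coloneqq\pi_*q^*\omega,\qquad R_g\coloneqq\pi_*K_q .
\]
So $T_g$ is the pullback of $\omega$ by $g$ as a current, and $R_g$ is the Jacobian divisor of $g$.
The components of $R_g$ are the divisors contracted by $g$.

Our main result reads as follows.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold in Fujiki's class $\mathcal C$, and let $G$ be any subgroup of $\Bim(X)$.
The following are equivalent.
\begin{enumerate}
\item There is a $G$-equivariant K\"ahler model $\widetilde X$ of $X$.
\item There is a big class $\alpha\in\bH^{1,1}$ whose $G$-orbit spans a finite-dimensional space.
\item There are a model $Y$ and an integer $N$ such that every $g\in G$ has a resolution on $Y$ composed of at most $N$ blowups along connected smooth centres.
\item There are a K\"ahler model $(Y,\omega)$ and an integer $N$ such that, for every $g\in G$, the divisor $R_g$ has at most $N$ irreducible components and all Lelong numbers of $T_g+R_g$ are at most $N$.
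\end{enumerate}
Moreover, given $\alpha$ as in \textup{(2)}, one can choose $\widetilde X$ with $\alpha\in H^{1,1}(\widetilde X,\R)$.
\end{theorem}

\begin{remark}
Condition (3) puts no bound on the volumes of the centres, and $\alpha$ need not be nef in (2).
When $X$ is Moishezon, $\widetilde X$ is projective, so the theorem characterizes the projectively regularizable groups of birational maps in every dimension.
Remark~\ref{sharp} shows that bigness in (2) and each of the bounds in (4) are needed.

When $G\leq\Aut(X)$, the model $\widetilde X$ can be obtained from $X$ by equivariant blowups along smooth centres, which recovers \cite[Theorem~1.1]{JM}.
This case, the one considered in \cite{Kim,Bak}, is a step of our argument, and we include a proof (Proposition~\ref{aut}).
Our contribution concerns groups that are not known beforehand to act holomorphically on any compact space.
\end{remark}

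For projective surfaces, (3) says that the number of base points is bounded.
There the equivalence of (1) and (3) is due to Blanc and D\'eserti \cite{BD} for cyclic groups, and to Lonjou and Urech \cite[Section~3]{LU} in general.
The proof in \cite{LU} uses the blowup complex of a surface, which has no direct analogue in higher dimension.
The higher-dimensional results of \cite{CC,LU} regularize or pseudo-regularize groups on varieties that need not be complete; see \cite{Kuz} for a comparison of these notions.
To our knowledge, Theorem~\ref{main} is new already for cyclic groups acting on projective threefolds.

Fujiki \cite{Fuj} and Lieberman \cite{Lie} proved that the automorphisms fixing a K\"ahler class form a group with finitely many components.
This was extended to big classes in \cite{DHZ}, and then to class $\mathcal C$ in \cite[Corollary~1.3]{JM}.
We can now allow bimeromorphic maps.

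\begin{corollary}\label{cor-stab}
For every big class $\alpha\in\bH^{1,1}$, there is a K\"ahler model $\widetilde X$ with $\alpha\in H^{1,1}(\widetilde X,\R)$ such that
\[
 \{g\in\Bim(X)\mid g^*\alpha=\alpha\}=\{g\in\Aut(\widetilde X)\mid g^*\alpha=\alpha\}.
\]
In particular, this group is a complex Lie group with finitely many components.
\end{corollary}

On a K\"ahler model $(Y,\omega)$, the \emph{degree} of $g$ is $\deg g\coloneqq\int_YT_g\wedge\omega^{n-1}$.
By Weil's theorem, a group of birational maps of bounded degree is projectively regularizable (cf.~\cite{Wei}, \cite[Theorem~1.2]{Yan}).
Condition (4) replaces the global bound on the degree by bounds on multiplicities and on the number of contracted divisors.
It gives the K\"ahler version of Weil's theorem without constructing any algebraic group.

\begin{corollary}\label{cor-weil}
A subgroup $G\leq\Bim(X)$ has bounded degree if and only if there is a $G$-equivariant K\"ahler model with a $G$-invariant K\"ahler class.
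\end{corollary}

We briefly describe the proof.
For (2)$\Rightarrow$(1), write $\alpha$ as a K\"ahler class plus an effective divisor $D$, and take the minimum of all translates of $D$.
This follows the idea of \cite{JM} of summing the translates of an ideal.
Our translates live on infinitely many models, so a finiteness statement is needed (Section~\ref{sec-fin}).
We then glue open pieces of finitely many translated models into a compact $G$-space (Section~\ref{sec-model}).
For (4)$\Rightarrow$(2), we use the action on the set of all prime divisors, as in \cite{CC,LU}, to construct a cocycle of divisors (Section~\ref{sec-mult}).
Finally, a Baire category argument on a minimal flow of $G$ shows that (3) forces bounded multiplicities on a suitable higher model (Section~\ref{sec-blow}).

\section{Preliminaries}

A model $W$ \emph{dominates} a model $Y$ if the induced map $W\dashrightarrow Y$ is holomorphic.
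By Hironaka's theorems (cf.~\cite{Hir}), finitely many models are dominated by a K\"ahler model, which can be obtained from any one of them by blowups along smooth centres.
Also, every bimeromorphic holomorphic map onto a normal compact space is dominated by a projective one.
So its fibres are Moishezon, and any two points of a fibre are joined by a chain of curves in that fibre.
Curves are always compact and irreducible.

We use the language of b-divisors and their classes (cf.~\cite{DF}).
Let $\bH^2$ and $\Div$ be the direct limits, under pullback, of the spaces $H^2(Y,\R)$ and of the groups of integral divisors on the models $Y$.
Write $\Div_\Q$ and $\Div_\R$ for rational and real coefficients, and $[D]$ for the class of $D$.
We say that $Y$ \emph{carries} a class or a divisor if it comes from $Y$.

Let $\cP$ be the set of prime divisors on all models, up to strict transform, and let $\cP(Y)$ consist of those lying on $Y$.
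We regard $D\in\Div_\R$ as the function $P\mapsto\ord_PD$ on $\cP$, and write $D_Y$ for its pushforward to $Y$.
The group $\Bim(X)$ acts on $\cP$, with $\ord_Pg^*D=\ord_{gP}D$.
A nonzero coherent ideal $\fa$ on a model defines $\dv\fa\in\Div$ by principalization, and
\[
 \dv(\fa+\mathfrak b)=\min(\dv\fa,\dv\mathfrak b).
\]
Hence $\Div$ and $\Div_\Q$ are closed under finite pointwise minima.
If finitely many effective divisors on a model have minimum $0$, then their supports have no common point.

If $W$ dominates $Y$, then $H^2(W,\Z)$ is the direct sum of $H^2(Y,\Z)$ and the free abelian group on the exceptional prime divisors.
So each $\xi\in\bH^2$ is uniquely written as
\begin{equation}\label{trace}
 \xi=\xi_Y-[e_Y(\xi)],
\end{equation}
where $\xi_Y\in H^2(Y,\R)$ is the pushforward of $\xi$ and $e_Y(\xi)\in\Div_\R$ vanishes on $\cP(Y)$.
The divisor $e_Y(\xi)$ is integral when $\xi$ is.
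It depends only on the $(1,1)$-part of $\xi$, because $H^{2,0}$ is a bimeromorphic invariant.
Note that $e_Y([D])=D_Y-D$.

We call $D\in\Div_\R$ \emph{anti-nef over $Y$} if $D\cdot C\leq0$ for all curves $C$ contracted by $W\to Y$, where $W$ dominates $Y$ and carries $D$.
By the negativity lemma (cf.~\cite[Lemma~3.39]{KM}), such a $D$ is effective if $D_Y$ is.

The \emph{log discrepancy} of $P\in\cP(W)$ over $Y$ is $A_Y(P)\coloneqq1+\ord_PK_{W/Y}$.
For a closed positive $(1,1)$-current $T$ on $Y$, let $\nu(T)$ be the supremum of its Lelong numbers $\nu(T,y)$.
Write locally $T=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$.
By Skoda's theorem \cite{Sko}, $e^{-t\varphi}$ is locally integrable when $t>0$ and $t\nu(T)<1$.
Changing variables, we see that the generic Lelong number along $P$ of the pullback of $T$ is at most $\nu(T)A_Y(P)$.
In particular, for fixed $D\in\Div_\R$ and fixed models $Y,Y'$, there is a constant $c$ with
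\begin{equation}\label{comparable}
 |\ord_PD|\leq cA_Y(P),\qquad A_{Y'}(P)\leq cA_Y(P)\qquad\text{for all }P\in\cP.
\end{equation}

\begin{lemma}\label{lelong}
Let $\omega$ be a K\"ahler form on some model, and let $T$ be the current that it induces on a model $Y$.
\begin{enumerate}
\item The divisor $e_Y(\omega)$ is effective and anti-nef over $Y$. If $Y'$ dominates $Y$, then $e_{Y'}(\omega)\leq e_Y(\omega)$.
\item We have $\nu(T,y)=\ord_{P_y}e_Y(\omega)$, where $P_y$ is the exceptional divisor of the blowup of $y\in Y$.
\item We have $\ord_Pe_Y(\omega)\leq\nu(T)A_Y(P)$ for all $P\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Anti-nefness follows from \eqref{trace}, and it implies effectivity.
Since $e_{Y'}(\omega)=e_Y(\omega)-e_Y(\omega)_{Y'}$, we get (1).
On a sufficiently high model, the pullback of $T$ is the smooth form $\omega$ plus the current of integration on $e_Y(\omega)$.
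This gives (3).
It also gives (2), as $\nu(T,y)$ is the generic Lelong number of this pullback along $P_y$.
\end{proof}

We recall two consequences of Demailly's regularization \cite[Theorem~1.1 and Proposition~3.7]{Dem92}; see also \cite[Theorem~3.2]{DP}.

\begin{theorem}\label{demailly}
Let $(Z,\omega)$ be a compact Hermitian manifold.
\begin{enumerate}
\item Every big class contains a K\"ahler current with singularities of some type $(\cJ,t)$. That is, its local potentials are $t\log\sum|f_j|^2+O(1)$, where $t>0$ and the $f_j$ generate the coherent ideal $\cJ$.
\item There is $\delta>0$ such that every closed $(1,1)$-current $T\geq\omega$ with $\nu(T)<\delta$ is cohomologous to a K\"ahler form.
\end{enumerate}
\end{theorem}

If $\sigma\colon\widetilde Z\to Z$ is a composition of blowups along smooth centres, then $\sigma^*\omega+u$ is positive definite for some smooth closed form $u$, where $-[u]$ is the class of an effective exceptional $\R$-divisor \cite[Proof of Lemma~3.5]{DP}.
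Together with Theorem~\ref{demailly}, this shows that a big class becomes, on a higher model, a K\"ahler class plus the class of an effective $\R$-divisor.
Since the K\"ahler cone is open, the divisor can be taken rational.

We also use canonical desingularization \cite[Theorems~1.10 and~13.2]{BM}; cf.~\cite[Theorem~3.1]{JM}.

\begin{theorem}\label{bm}
A reduced compact complex space has a resolution to which all its automorphisms lift.
On a compact manifold, a nonzero coherent ideal invariant under a group $G$ of automorphisms is made invertible by a sequence of $G$-equivariant blowups along smooth centres.
\end{theorem}

Finally, increasing sequences of coherent ideals on a compact space are stationary \cite[Chapter~II, (3.22)]{Dem}.

\section{A finiteness property of divisors}\label{sec-fin}

The aim of this section is a numerical version of the Noetherian property of ideals.
An anti-nef divisor need not come from an ideal.
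We get around this by showing that $n$ multiplier ideals suffice to distinguish two comparable divisors.
Counting the zeros of a Hilbert polynomial in this way is familiar from \cite{Kol93}.

\begin{proposition}\label{acc}
Let $(D_i)_{i\in I}$ be a nonempty family of effective elements of $\Div$ which are anti-nef over $X$.
Then there is a finite subset $F\subseteq I$ such that $\min_{i\in F}D_i\leq D_j$ for all $j\in I$.
\end{proposition}

\begin{proof}
If $D_1,D_2$ are anti-nef over $X$, then so is $D_0\coloneqq\min(D_1,D_2)$.
Indeed, $D_1-D_0$ and $D_2-D_0$ have disjoint supports.
So each curve $C$ is not contained in one of them, and $D_0\cdot C\leq D_i\cdot C$ for the corresponding $i$.
It thus suffices to show that a decreasing sequence of effective integral anti-nef divisors is stationary.

For such a divisor $D$, take $\pi\colon W\to X$ with $W$ carrying $D$, and put
\[
 \cJ(D)\coloneqq\pi_*\cO_W(K_{W/X}-D)\subseteq\cO_X.
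\]
This coherent ideal is independent of $W$.
Along a decreasing sequence, the ideals $\cJ(kD)$ with $1\leq k\leq n$ increase, so they are eventually constant.
We are reduced to the following statement: if $D\geq D'$ and $\cJ(kD)=\cJ(kD')$ for $1\leq k\leq n$, then $D=D'$.

Choose $\pi$ to be a composition of blowups such that $W$ carries $D$ and $D'$, and write $K\coloneqq K_{W/X}$.
Suppose that $\Delta\coloneqq D-D'\neq0$.
Let $S$ be an irreducible component of $\pi(\Supp\Delta)$.
For a coherent sheaf $\mathcal F$ supported on $\Supp\Delta$, set
\[
 \chi_S(\mathcal F)\coloneqq\sum_i(-1)^i\operatorname{mult}_SR^i\pi_*\mathcal F,
\]
where $\operatorname{mult}_S$ is the generic multiplicity along $S$.
This is additive in exact sequences.

Let $P$ be a component of $\Delta$ and $\mathcal L$ a line bundle on $W$.
If $\pi(P)\ne S$, then $\chi_S(\mathcal L|_P)=0$.
Otherwise $\chi_S(\mathcal L|_P)$ is the Euler characteristic of $\mathcal L$ on any fibre of $P\to S$ over the flat locus.
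That fibre is projective of dimension less than $n$.
Now $\cO_\Delta$ is filtered by line bundles on the components of $\Delta$.
So by Snapper's theorem, $\chi_S(\cO_\Delta(K-kD'-j\Delta))$ is a polynomial in $(k,j)$ of degree less than $n$.
Hence
\begin{align*}
 \ell(k)&\coloneqq\chi_S\big(\cO_W(K-kD')/\cO_W(K-kD)\big)\\
 &=\sum_{j=0}^{k-1}\chi_S\big(\cO_\Delta(K-kD'-j\Delta)\big)
\end{align*}
is a polynomial in $k\geq0$ of degree at most $n$, with $\ell(0)=0$.

The relative Kawamata--Viehweg theorem \cite[\S3]{Nak} gives $R^i\pi_*\cO_W(K+L)=0$ for $i>0$ and every $\pi$-nef integral divisor $L$.
Therefore
\[
 \ell(k)=\operatorname{mult}_S\big(\cJ(kD')/\cJ(kD)\big).
\]
So $\ell$ has $n+1$ zeros and vanishes identically.
Thus, for every $k$, we have $\cJ(kD)=\cJ(kD')$ near a general point of $S$.

Choose a component $P$ of $\Delta$ with $\pi(P)=S$, and an effective divisor $H$ with $-H$ being $\pi$-ample.
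Fix $l\geq1$.
Then $-(lD'+H)$ is $\pi$-ample.
So for large $m$ there is an ideal $\fa$ on $X$ with $\dv\fa=m(lD'+H)$, and $\fa\subseteq\cJ(mlD')$.
Near a general point of $S$ we get $\fa\subseteq\cJ(mlD)$, whence
\[
 m\ord_P(lD'+H)\geq ml\ord_PD-\ord_PK.
\]
Letting $m\to\infty$ gives $l\ord_P\Delta\leq\ord_PH$.
This is absurd for large $l$.
\end{proof}

\section{Equivariant K\"ahler model}\label{sec-model}

This section proves the implication (2)$\Rightarrow$(1) of Theorem~\ref{main}.
We first construct a compact $G$-space, and then make it K\"ahler.

\begin{lemma}\label{ideal}
Let $\omega$ be a K\"ahler class and $D$ an effective integral divisor on a model $Y$.
If $X$ carries $\omega+[D]$, then $mD=\dv\fa$ for some $m\geq1$ and some coherent ideal $\fa$ on $X$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalized graph of $X\dashrightarrow Y$, with projections $p$ to $X$ and $q$ to $Y$.
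Put $\mathcal L\coloneqq\cO_\Gamma(-q^*D)$.
Let $S$ be a subvariety of dimension $d>0$ in a fibre of $p$.
Take a model $W$ which maps holomorphically to $\Gamma$ and is projective over $X$.
Some subvariety $S'\subseteq W$ maps generically finitely onto $S$, and the classes $-[D]$ and $\omega$ agree on $S'$.
Since $q|_S$ is finite, we obtain
\[
 \mathcal L^d\cdot S=\int_Sq^*\omega^d>0.
\]
The fibres of $p$ are Moishezon, so $\mathcal L$ is ample on them by the Nakai--Moishezon criterion \cite[Theorem~3.11]{Kol90}.
Hence $\mathcal L$ is $p$-ample (cf.~\cite[\S1]{Nak}).
As $X$ is compact, some power $\mathcal L^m$ is $p$-generated.
Take $\fa\coloneqq p_*\mathcal L^m$.
\end{proof}

\begin{proposition}\label{compact}
Let $V\subseteq\bH^{1,1}$ be a finite-dimensional $G$-invariant subspace containing a big class.
Then $G$ acts holomorphically on a model which carries $V$.
\end{proposition}

\begin{proof}
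Replacing $X$ by a higher model, we may assume that $X$ carries $V$.
After scaling a big class $\alpha\in V$, we can write $\alpha=\omega+[D]$ on a model $Y$ dominating $X$, with $\omega$ K\"ahler and $D$ effective and integral.

For each $g\in G$, the class $g^*\alpha$ is carried by $X$.
By Lemma~\ref{ideal}, a multiple of $g^*D$ is the divisor of an ideal on $X$.
In particular, $g^*D$ is anti-nef over $X$.
Proposition~\ref{acc} gives a finite set $F\subseteq G$ with
\[
 \Psi\coloneqq\min_{g\in F}g^*D=\min_{g\in G}g^*D.
\]
So $\Psi\in\Div$ is $G$-invariant, and $V'\coloneqq V+\R[\Psi]$ is $G$-invariant too.
Since $F$ is finite, $m\Psi=\dv\fa$ for some $m\geq1$ and some ideal $\fa$ on $X$.

Let $Y'$ be the normalized blowup of $Y$ along $\fa\cdot\cO_Y$.
On $Y'$ the divisor $-m\Psi$ is Cartier and ample over $Y$, and $B\coloneqq D-\Psi$ is effective and $\Q$-Cartier.
Put $U\coloneqq Y'\setminus\Supp B$.
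Choose a model $W$, dominating $X$, on which every $g\in F$ induces a holomorphic map $p_g\colon W\to Y'$.
Then $p_g^*B=g^*D-\Psi$.
These divisors have minimum $0$, so the open sets
\[
 \Omega_g\coloneqq p_g^{-1}(U),\qquad g\in F,
\]
cover $W$.
Call a curve $C\subseteq W$ \emph{null} if $\xi\cdot C=0$ for all $\xi\in V'$.

\begin{claim}\label{null}
Every curve contracted by $p_g$ is null.
Every null curve meeting $\Omega_g$ is contracted by $p_g$.
\end{claim}

All classes in $V'$ come from $Y'$, and $g^*V'=V'$.
This gives the first assertion.
Now let $C$ be null and meet $\Omega_g$.
Then
\[
 0=(g^*\alpha-[\Psi])\cdot C=g^*\omega\cdot C+p_g^*B\cdot C,
\]
and both terms on the right are nonnegative.
So $g^*\omega\cdot C=0$, which means that $p_g(C)$ lies in a fibre of $Y'\to Y$.
As $-\Psi$ is ample on this fibre and $p_g^*\Psi\cdot C=\Psi\cdot C=0$, the image $p_g(C)$ is a point.
The claim follows.

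Write $x\sim y$ if $x=y$ or if $x,y\in W$ are joined by a chain of null curves.
Any two points in a fibre of $p_g$ are joined by a chain of curves in that fibre.
So by Claim~\ref{null}, the class of $x\in\Omega_g$ is exactly $p_g^{-1}(p_g(x))$.
In particular, the relation is closed.
Indeed, if $x_k\sim y_k$ and $(x_k,y_k)\to(x,y)$ with $x\in\Omega_g$, then $p_g(x_k)=p_g(y_k)$ for large $k$, and thus $x\sim y$.

Let $p\colon W\to Z\coloneqq W/{\sim}$ be the quotient map.
Then $Z$ is compact Hausdorff.
It is covered by the open sets $p(\Omega_g)$, each of which is identified with $U$ by $p_g$.
Since $U$ is normal, the sheaf $p_*\cO_W$ restricts to $\cO_U$ on each of them.
Hence $Z$ is a normal compact complex space, and $p$ is a bimeromorphic holomorphic map contracting exactly the null curves.

Let $h\in G$, and take a resolution $\pi\colon W'\to W$ of $h$.
Since $h^*V'=V'$, the holomorphic maps $p\circ\pi$ and $p\circ h\circ\pi$ contract the same curves.
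So the second is constant on the fibres of the first.
As $Z$ is normal, $h$ induces a holomorphic self-map of $Z$.
The same holds for $h^{-1}$, so $G\leq\Aut(Z)$.

Finally, let $Z'\to Z$ be an equivariant resolution (Theorem~\ref{bm}).
On a model dominating $Z'$ and $W$, each $\xi\in V$ vanishes on the curves contracted to points of $Z'$.
By the negativity lemma, $e_{Z'}(\xi)=0$.
So $Z'$ carries $V$.
\end{proof}

The next lemma serves as a substitute for a fixed class.

\begin{lemma}\label{convex}
Let a group $G$ act linearly on a finite-dimensional real vector space, preserving a nonempty convex set $\Pi$.
Then there are a linear subspace $L\subseteq\Pi-\Pi$ and a point $\beta\in\Pi$ whose orbit lies in $\beta+L$.
\end{lemma}

\begin{proof}
The gauge of the symmetric convex set $\Pi-\Pi$ is a $G$-invariant seminorm on its span.
Let $L$ be its kernel.
Then $L\subseteq\Pi-\Pi$, and the image of $\Pi$ modulo $L$ is bounded and convex.
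The barycentre of this image lies in its relative interior and is fixed by $G$.
Let $\beta\in\Pi$ be a lift of it.
\end{proof}

The proof below begins as in \cite[Section~3]{JM}.
The failure of invariance of the class is absorbed into currents with small Lelong numbers.

\begin{proposition}\label{aut}
If $G\leq\Aut(X)$, then there is a composition $\sigma\colon\widetilde X\to X$ of $G$-equivariant blowups along smooth centres with $\widetilde X$ K\"ahler.
\end{proposition}

\begin{proof}
Fix a K\"ahler current $T$ on $X$, and let $\Pi$ be the convex hull of the orbit of $[T]$.
Take $L$ and $\beta$ from Lemma~\ref{convex}.
The class $\beta$ is big, so it contains a K\"ahler current $S$ with singularities of some type $(\cJ_0,t)$.
There is a finite set $F\subseteq G$ with
\[
 \cJ\coloneqq\sum_{g\in G}g^*\cJ_0=\sum_{g\in F}g^*\cJ_0.
\]
By Theorem~\ref{bm}, there is an equivariant $\sigma$ with $\cJ\cdot\cO_{\widetilde X}=\cO_{\widetilde X}(-D)$ invertible.

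Choose a Hermitian form $\omega$ on $X$ with $g^*S\geq\omega$ for all $g\in F$.
Choose a smooth closed form $u$ such that $\widetilde\omega\coloneqq\sigma^*\omega+u$ is positive definite.
For $g\in F$, the divisorial part of $\sigma^*g^*S$ is at least $tD$, so
\[
 S_g\coloneqq\sigma^*g^*S-tD+u\geq\widetilde\omega.
\]
At each point of $\widetilde X$, one of the ideals $g^*\cJ_0$ with $g\in F$ generates $\cO_{\widetilde X}(-D)$.
The corresponding $S_g$ has Lelong number $0$ there.

Let $\epsilon>0$.
Since $L\subseteq\Pi-\Pi$, we can write $g^*\beta-\beta=\epsilon(a_g-b_g)$ with $a_g,b_g\in\Pi$.
Then, for every $g\in F$,
\[
 \gamma\coloneqq\beta+\epsilon\sum_{h\in F}a_h
 =g^*\beta+\epsilon\Big(b_g+\sum_{h\in F\setminus\{g\}}a_h\Big).
\]
Every class in $\sigma^*\Pi$ contains a convex combination of translates of $\sigma^*T$ by automorphisms of $\widetilde X$.
Its Lelong numbers are at most $\nu(\sigma^*T)$.
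So there are closed positive currents $Q_g$, with $\nu(Q_g)\leq|F|\,\nu(\sigma^*T)$, such that all the currents $S_g+\epsilon Q_g$ lie in the one class $\sigma^*\gamma-t[D]+[u]$.

Taking the maximum of their potentials, we get a closed current $\geq\widetilde\omega$ whose Lelong numbers are at most $\epsilon|F|\,\nu(\sigma^*T)$.
Here $\widetilde\omega$, $F$ and $\sigma$ do not depend on $\epsilon$.
For small $\epsilon$, Theorem~\ref{demailly}(2) yields a K\"ahler form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(2)$\Rightarrow$(1)}]
Apply Proposition~\ref{compact} to the span of the orbit of $\alpha$, and then Proposition~\ref{aut} to the resulting model.
The K\"ahler model so obtained carries $\alpha$.
\end{proof}

\section{Boundedness of multiplicities}\label{sec-mult}

Here we prove (4)$\Rightarrow$(2), in a form that will also serve for condition (3).
From now on, $c$ denotes positive constants independent of $g\in G$ and $P\in\cP$.

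\begin{definition}
We say that $G$ is \emph{tame} if, for all $g\in G$ and $P\in\cP$,
\[
 \#\big(\cP(X)\setminus g\cP(X)\big)\leq c\qquad\text{and}\qquad A_X(gP)\leq cA_X(P).
\]
\end{definition}

This does not depend on the model $X$, by \eqref{comparable} and because $\cP(X)$ changes only by a finite set.
The first paragraph of the next proof is the standard argument on commensurated sets (cf.~\cite{CC}).

\begin{lemma}\label{invariant-set}
Let $G$ be tame, and let $V\subseteq\bH^2$ be a finite-dimensional $G$-invariant subspace.
There is a $G$-invariant set $\cD\subseteq\cP$, differing from $\cP(X)$ by a finite set, such that
\[
 \mathcal N\coloneqq\{E\in\Div_\R\mid E\text{ vanishes on }\cD,\ [E]\in V\}=0.
\]
\end{lemma}

\begin{proof}
The group $G$ acts by affine isometries on $\mathbf 1_{\cP(X)}+\ell^2(\cP)$ with a bounded orbit.
The circumcentre $u$ of this orbit is fixed.
So $\cD\coloneqq\{u>1/2\}$ is $G$-invariant and differs from $\cP(X)$ by a finite set.

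Choose a model $W$ dominating $X$ which carries $V$ and satisfies $\cD\subseteq\cP(W)$.
Each $E\in\mathcal N$ has $e_W([E])=0$.
So it is a divisor on $W$, with components in the finite set $\cP(W)\setminus\cD$.
Thus $\mathcal N$ is finite-dimensional and $G$-invariant.

Suppose that $\mathcal N\neq0$, and let $\mathcal S$ be the set of $P\in\cP$ such that $\ord_P$ is nonzero on $\mathcal N$.
The function $A^*(P)\coloneqq\max_{g\in G}A_X(gP)$ is $G$-invariant and takes positive integer values.
Let $a$ be its minimum on $\mathcal S$.
We shall show that only finitely many $P\in\mathcal S$ attain $a$.
Adding them to $\cD$ keeps $\cD$ invariant and lowers $\dim\mathcal N$, so the lemma follows by induction.

Suppose that infinitely many distinct $P_i\in\mathcal S$ satisfy $A^*(P_i)=a$.
Their centres on $W$ lie in a fixed divisor.
Inside it, choose a minimal closed analytic set $Q$ containing infinitely many of these centres, and discard the other $P_i$.
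Then $Q$ is irreducible.
If $Q$ has codimension at least $2$, replace $W$ by a model $W'$ on which the ideal of $Q$ is invertible, and choose $Q$ anew.
The preimage of the old $Q$ lies in $\Supp K_{W'/W}$, so $A_{W'}(P_i)\leq A_W(P_i)-1$ for all $i$.
Since $1\leq A_W(P_i)\leq a$, this process stops.
So we may assume that $Q$ is a prime divisor on $W$, different from all the $P_i$.

By minimality, a proper closed analytic subset of $Q$ contains the centres of only finitely many $P_i$.
After discarding finitely many $P_i$, this situation persists on any given higher model.
Hence, for each $E\in\Div_\R$,
\[
 \ord_{P_i}E=m_i\ord_QE\quad\text{for }i\gg0,
\]
where $m_i\coloneqq\ord_{P_i}Q\geq1$.
In particular, $Q\in\mathcal S$.
Choose $g$ with $A_X(gQ)=A^*(Q)$.
We may assume that $g$ induces a holomorphic map $q\colon W\to X$.
As $P_i$ is exceptional over $W$, we get for $i\gg0$
\[
 a\geq A_X(gP_i)=A_W(P_i)+m_i\ord_QK_q\geq2+(A^*(Q)-1)>a,
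\]
a contradiction.
\end{proof}

We next introduce a norm on classes.
Let $\bW$ be the inverse limit of the spaces $H^2(Y,\R)$ under pushforward, with the inverse limit topology.
It contains $\bH^2$, and $\Bim(X)$ acts on it by continuous linear maps.
A function $E\colon\cP\to\R$ with finite support on $\cP(X)$ has a class $[E]\in\bW$, and we still write $\ord_PE$ for $E(P)$.
Then \eqref{trace} extends to $\bW$ and identifies it with $H^2(Y,\R)\times\R^{\cP\setminus\cP(Y)}$.
Fix a norm $|\cdot|$ on $H^2(Y,\R)$, and put
\[
 \|\xi\|_Y\coloneqq|\xi_Y|+\sup_{P\in\cP}\frac{|\ord_Pe_Y(\xi)|}{A_Y(P)}\in[0,\infty].
\]
Closed balls are compact in $\bW$, by Tychonoff's theorem.

If $Y'$ dominates $Y$ and $E\coloneqq e_Y(\xi)_{Y'}$, then $\xi_{Y'}=\xi_Y-[E]$ and $e_{Y'}(\xi)=e_Y(\xi)-E$.
Here $E$ ranges over a finite-dimensional space.
So by \eqref{comparable} the norms $\|\cdot\|_Y$ are all equivalent.
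Consequently, each single element of $\Bim(X)$ acts as a bounded operator.
We write $\|\cdot\|\coloneqq\|\cdot\|_X$.

\begin{proposition}\label{mult}
Let $G$ be tame.
Suppose that there are a model $Y$ and a K\"ahler class $\omega$ on some model such that
\begin{equation}\label{bound}
 \ord_Pe_Y(g^*\omega)\leq cA_X(P)\qquad\text{for all }g\in G,\ P\in\cP.
\end{equation}
Then condition \textup{(2)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lelong}(1), we may replace $Y$ by any higher model.
We may also replace $G$ by a subgroup of finite index, since this does not affect (2).

Rational classes are dense in $H^2$.
So, on the model where $\omega$ is K\"ahler, there is an integral class $\kappa$ whose $(1,1)$-part $\omega'$ is K\"ahler.
For large $t$ the class $t\omega-\omega'$ is K\"ahler, so $0\leq e_Y(g^*\omega')\leq t\,e_Y(g^*\omega)$.
Thus we may assume that $\omega=\omega'$.
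The divisors $e_Y(g^*\kappa)=e_Y(g^*\omega)$ are then integral, effective and anti-nef over $Y$.

By \eqref{bound}, the orbit of $\kappa$ stays within bounded distance of $H^2(Y,\R)$.
A set within bounded distance of two finite-dimensional subspaces is within bounded distance of their intersection.
So there is a smallest finite-dimensional subspace $V\subseteq\bH^2$, defined over $\Q$, such that the orbit stays within bounded distance of $V$.
Each $g^*$ is bounded and preserves both the orbit and the rational structure.
Hence $V$ is $G$-invariant.

Take $\cD$ from Lemma~\ref{invariant-set}.
Enlarge $Y$ so that it carries $\kappa$ and $\cD\subseteq\cP(Y)$.
The classes $(g^*\kappa)_Y$ are integral and bounded modulo the rational subspace $V$.
So they form a finite set modulo $V$.

Let $\mathcal E\subseteq\Div_\R$ be the $G$-invariant space of divisors vanishing on $\cD$.
It contains every $e_Y(g^*\kappa)$.
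Therefore $\kappa$ has a finite orbit in $\bH^2/(V+[\mathcal E])$, and we may assume that it is fixed there.
By the choice of $\cD$, for each $g\in G$ there is a \emph{unique} $E_g\in\mathcal E$ with
\[
 g^*\kappa\equiv\kappa-[E_g]\pmod V.
\]
Uniqueness gives $E_{\mathrm{id}}=0$ and
\begin{equation}\label{cocycle}
 E_{gh}=E_h+h^*E_g.
\end{equation}

Comparing both parts of \eqref{trace}, we find
\[
 E_g=(E_g)_Y+e_Y(g^*\kappa),\qquad[(E_g)_Y]\equiv\kappa-(g^*\kappa)_Y\pmod V.
\]
On the divisors of $Y$ vanishing on $\cD$, the class map to $H^2(Y,\R)/V$ is injective and defined over $\Q$.
So $(E_g)_Y$ is rational and takes only finitely many values.
For each value, apply Proposition~\ref{acc} to the corresponding divisors $e_Y(g^*\kappa)$.
It follows that
\[
 \Psi\coloneqq\min_{g\in G}E_g
\]
is a finite minimum.
So $\Psi\in\Div_\Q$, and $\Psi\leq E_{\mathrm{id}}=0$.

Taking the minimum over $g$ in \eqref{cocycle} gives $\Psi=E_h+h^*\Psi$.
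Hence $\kappa-[\Psi]$ is fixed by $G$ modulo $V$.
Its $(1,1)$-part $\alpha\coloneqq\omega-[\Psi]$ is big, as $-\Psi$ is effective.
The orbit of $\alpha$ lies in the sum of $\R\alpha$ and the projection of $V$ to $\bH^{1,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(4)$\Rightarrow$(2)}]
We may assume that $X=Y$.
Lemma~\ref{lelong}(3) gives \eqref{bound}, so it remains to check that $G$ is tame.
The set $\cP(X)\setminus g^{-1}\cP(X)$ consists of the components of $R_g$, so it has at most $N$ elements.

Let $\pi$ be a resolution of $g$ and $q=g\circ\pi$.
The divisor $\Theta\coloneqq K_q-K_\pi$ satisfies
\[
 \ord_P\Theta=A_X(gP)-A_X(P),\qquad\Theta_X=R_g,
\]
and its class is $c_1(K_X)-g^*c_1(K_X)$.
Choose $t>0$ with $t\omega-c_1(K_X)$ K\"ahler.
Then
\[
 \Theta=R_g+e_X\big(g^*c_1(K_X)\big)\leq R_g+t\,e_X(g^*\omega).
\]
Since $\nu(R_g)\leq N$ and $\nu(T_g)\leq N$, we get $\ord_P\Theta\leq(1+t)NA_X(P)$.
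So $G$ is tame, and Proposition~\ref{mult} applies.
\end{proof}

\section{Boundedness of the number of blowups}\label{sec-blow}

We now prove (3)$\Rightarrow$(2).
Under (3), the class $g^*\omega$ involves few exceptional divisors, but their coefficients may be unbounded.
The next lemma confines the large coefficients to finitely many fixed directions.
An element of $\bW$ is \emph{integral} if it is integral on every model.

\begin{lemma}\label{baire}
Let $G$ be tame and $\kappa\in\bH^2$.
Suppose that there is an integer $d$ such that each $g^*\kappa$ lies in the span of integral classes $u_{g,1},\dots,u_{g,d}$ of norm at most $c$.
Then there are a subgroup $H\leq G$ of finite index and integral classes $u_1,\dots,u_d\in\bW$ of finite norm such that the $H$-orbit of $\kappa$ stays within bounded distance of $\Span(u_1,\dots,u_d)$.
\end{lemma}

\begin{proof}
Take $\cD$ from Lemma~\ref{invariant-set} with $V=0$, and a model $Y$ with $\cD\subseteq\cP(Y)$.
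Let $\bW_0\subseteq\bW$ be the $G$-invariant space of classes of functions vanishing on $\cD$.
Then $Q\coloneqq\bW/\bW_0$ is the quotient of $H^2(Y,\R)$ by the span of the finite set $\cP(Y)\setminus\cD$.
We have
\begin{equation}\label{uniform}
 \|g^*\xi\|\leq c\|\xi\|\qquad\text{for all }g\in G,\ \xi\in\bW_0.
\end{equation}
Indeed, $\xi=[E]$ for a function $E$ vanishing on $\cD$ with $|E|\leq c\|\xi\|A_X$.
By tameness, $g^*E$ has the same two properties, with a larger $c$.
Its pushforward to $Y$ is supported on $\cP(Y)\setminus\cD$, and \eqref{uniform} follows.

After passing to a subgroup of finite index, we may assume that the image of $G$ in $\GL(Q)$ is Zariski connected.
Then every subspace of $Q$ with finite orbit is invariant.
Let $Q'\subseteq Q$ be the span of the image of the orbit of $\kappa$, and fix a norm on $Q'$.

The group $G$ acts by right translations on the compact Hausdorff space of ultrafilters on the set $G$.
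Let $M$ be a minimal nonempty closed invariant subset.
By minimality and compactness, finitely many translates of any nonempty open subset of $M$ cover $M$.
For $\cU\in M$, put
\[
 \Lambda(\cU)\coloneqq\bigcap_{S\in\cU}\overline{\Span\{g^*\kappa\mid g\in S\}}\subseteq\bW,
\]
with closures taken in the inverse limit topology.
Then $h^*\Lambda(\cU)=\Lambda(\cU h)$ for $h\in G$.

The limits $u_j(\cU)\coloneqq\lim_{g\to\cU}u_{g,j}$ exist in $\bW$, are integral, and have norm at most $c$.
On any given model the $u_{g,j}$ take finitely many values.
So they agree there with $u_j(\cU)$ for all $g$ in some member of $\cU$.
As finite-dimensional subspaces of $\bW$ are closed,
\begin{equation}\label{limit}
 \Lambda(\cU)\subseteq\Span\big(u_1(\cU),\dots,u_d(\cU)\big).
\end{equation}

\begin{claim}\label{onto}
For every $\cU\in M$, the image of $\Lambda(\cU)$ in $Q$ is $Q'$.
\end{claim}

For a model $W$, the spaces $\Span\{(g^*\kappa)_W\mid g\in S\}$ with $S\in\cU$ have a smallest member $\Lambda_W$, of dimension at most $d$.
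Define $Q(\cU)\subseteq Q'$ in the same way.
The pushforward maps between the $\Lambda_W$ are surjective, and so is $\Lambda_Y\to Q(\cU)$.
Since $\Lambda(\cU)=\varprojlim\Lambda_W$ and the dimensions are bounded, $\Lambda(\cU)$ maps onto $Q(\cU)$.

Choose $\cU_0\in M$ with $\dim Q(\cU_0)$ minimal, and $S\in\cU_0$ realizing $Q(\cU_0)$.
On the open set of those $\cU\in M$ which contain $S$, we have $Q(\cU)\subseteq Q(\cU_0)$, hence equality.
Finitely many translates of this open set cover $M$.
So the $Q(\cU)$ form a finite set permuted by $G$, and each of them is invariant.
Each contains the image of some $g^*\kappa$, and thus equals $Q'$.
This proves the claim.

For an integer $t\geq1$, let $M_t$ be the set of $\cU\in M$ such that every $y\in Q'$ has a lift in $\Lambda(\cU)$ of norm at most $t|y|$.
By \eqref{limit} and Claim~\ref{onto}, the sets $M_t$ cover $M$.

Each $M_t$ is closed.
Indeed, let $\cU_i\to\cU$ be a net with $\cU_i\in M_t$, and let $\xi_i\in\Lambda(\cU_i)$ be such lifts of $y$.
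By compactness of balls, the $\xi_i$ have a cluster point $\xi$, which lifts $y$ and has norm at most $t|y|$.
Every $S\in\cU$ eventually belongs to $\cU_i$, so $\xi\in\Lambda(\cU)$.

By Baire's theorem, some $M_t$ has nonempty interior, so finitely many of its translates cover $M$.
Each translate lies in some $M_{t'}$, because each element of $G$ is a bounded operator.
Hence $M=M_t$ for large $t$.

Fix $\cU\in M$ and put $u_j\coloneqq u_j(\cU)$.
Given $g\in G$, choose $\xi\in\Lambda(\cU g^{-1})$ with $\kappa-\xi\in\bW_0$ and $\|\xi\|\leq c$.
Then $g^*\xi\in\Lambda(\cU)$, and $\|g^*\kappa-g^*\xi\|\leq c$ by \eqref{uniform}.
We conclude by \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(3)$\Rightarrow$(2)}]
We may assume that $X=Y$.
Let $\pi_g\colon W_g\to X$ be the given resolution of $g$.
Let $E_{g,1},\dots,E_{g,N}\in\Div$ be its exceptional prime divisors, the list being padded with zeros if necessary.

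We first check that $G$ is tame.
Both $\pi_g$ and $g\circ\pi_g$ contract exactly $b_2(W_g)-b_2(X)\leq N$ divisors, so $g$ contracts at most $N$ divisors.
A blowup along a smooth centre has a smooth exceptional divisor of discrepancy less than $n$.
So it divides log discrepancies by at most $n$, and
\begin{equation}\label{discrepancy}
 A_X(P)\leq n^NA_{W_g}(P)\leq n^NA_X(gP).
\end{equation}
Applying this to $g^{-1}$ shows that $G$ is tame.

Choose an integral class $\kappa$ on a K\"ahler model whose $(1,1)$-part $\omega$ is K\"ahler.
Put $D\coloneqq e_X(\kappa)\geq0$ and $Z_g\coloneqq e_{W_g}(g^*\kappa)\geq0$.
Since $W_g$ carries $g^*(\kappa_X)$, we have $Z_g=g^*D-(g^*D)_{W_g}\leq g^*D$.
Also $E_{g,j}\leq K_{W_g/X}$.
By \eqref{comparable} and tameness,
\begin{equation}\label{small}
 0\leq\ord_PZ_g\leq cA_X(P),\qquad0\leq\ord_PE_{g,j}\leq A_X(P).
\end{equation}
Moreover, there is $a=a(g)\in\R^N$ with
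\begin{equation}\label{sparse}
 e_X(g^*\kappa)=\sum_ja_jE_{g,j}+Z_g.
\end{equation}
So $g^*\kappa$ lies in the span of an integral basis of $H^2(X,\R)$, the classes $[E_{g,j}]$, and $[Z_g]$.
These are integral and of bounded norm.
Take $H$ and $u_1,\dots,u_d$ from Lemma~\ref{baire}.
We may assume that $G=H$.

Let $\cK\coloneqq\{P\in\cP\mid A_X(P)\leq n^{N+1}\}$.
By \eqref{discrepancy}, $\cK$ contains $\cP(W_g)$ and the divisors $P_w$ for $w\in W_g$, for every $g$.
For $P\in\cK$, consider the vectors
\[
 v_g(P)\coloneqq(\ord_PE_{g,j})_j\in\Z^N,\qquad v(P)\coloneqq(\ord_Pe_X(u_k))_k\in\Z^d.
\]
They are uniformly bounded.
So the set
\[
 \Gamma_g\coloneqq\{(v_g(P),v(P))\mid P\in\cK\}
\]
takes only finitely many values as $g$ varies, say $\Gamma_{g_1},\dots,\Gamma_{g_s}$.

Let $g\in G$, with $\Gamma_g=\Gamma_{g_i}$.
By \eqref{small}, \eqref{sparse} and Lemma~\ref{baire}, there is $b\in\R^d$ such that
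\[
 \ord_Pe_X(g^*\kappa)=a\cdot v_g(P)+O(1)=b\cdot v(P)+O(1)\qquad(P\in\cK).
\]
Here and below, $O(1)$ is uniform in $g$ and $P$.
Thus $(a,b)$ has bounded image under the linear map
\[
 (a,b)\longmapsto(a\cdot x-b\cdot y)_{(x,y)\in\Gamma_g}.
\]
Only finitely many such maps occur.
So $(a,b)$ is at bounded distance from an element $(a',b')$ of the kernel.
As $\Gamma_g=\Gamma_{g_i}$, we have $b'\cdot v(P)=a'\cdot v_{g_i}(P)$ for all $P\in\cK$.
Therefore the divisor
\[
 B_g\coloneqq e_X(g^*\kappa)-\sum_ja'_jE_{g_i,j}
\]
satisfies $\ord_PB_g=O(1)$ on $\cK$.

Write $W\coloneqq W_{g_i}$.
Since $W$ carries the $E_{g_i,j}$, we have
\[
 e_W(g^*\omega)=e_W(g^*\kappa)=B_g-(B_g)_W.
\]
Here $(B_g)_W$ is a combination of the $E_{g_i,j}$ with bounded coefficients.
So $\ord_{P_w}e_W(g^*\omega)=O(1)$ for all $w\in W$.
By Lemma~\ref{lelong}(2) and (3), we get $\ord_Pe_W(g^*\omega)\leq cA_X(P)$ for \emph{all} $P\in\cP$.

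By Lemma~\ref{lelong}(1), the bound \eqref{bound} now holds, for all $g\in G$, on any model dominating $W_{g_1},\dots,W_{g_s}$.
Proposition~\ref{mult} gives (2).
\end{proof}

If (1) holds, then (2), (3) and (4) hold on $\widetilde X$ itself, with $\alpha$ any K\"ahler class.
So the proof of Theorem~\ref{main} is complete.

\section{Applications and examples}

We finish with the two corollaries and the sharpness of the criteria.

\begin{proof}[Proof of Corollary~\ref{cor-stab}]
The stabilizer of $\alpha$ in $\Bim(X)$ satisfies condition (2).
So it acts holomorphically on a K\"ahler model $\widetilde X$ carrying $\alpha$, which gives the equality.
By \cite[Theorem~2.1]{DHZ} or \cite[Corollary~1.3]{JM}, the stabilizer of a big class in $\Aut(\widetilde X)$ contains $\Aut_0(\widetilde X)$ with finite index.
\end{proof}

Note that $\deg g=g^*\omega\cdot\omega^{n-1}$.
For K\"ahler classes $\omega,\omega'$ on two models, $t\omega-\omega'$ is big for large $t$.
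A big class has nonnegative product with any $n-1$ nef classes.
So changing the K\"ahler model changes the degree only by a bounded factor.

\begin{proof}[Proof of Corollary~\ref{cor-weil}]
The ``if'' part follows from the preceding observation.
Conversely, suppose that $G$ has bounded degree on $(Y,\omega)$.
Then the masses of the $T_g$ are bounded.
Choose $t$ with $t\omega+c_1(K_Y)$ K\"ahler.
Since $[R_g]=c_1(K_Y)-(g^*c_1(K_Y))_Y$, we have
\[
 R_g\cdot\omega^{n-1}\leq c_1(K_Y)\cdot\omega^{n-1}+t\deg g.
\]
Lelong numbers are bounded by a constant times the mass, and the masses of prime divisors are bounded away from $0$.
So condition (4) holds, and there is a $G$-equivariant K\"ahler model $\widetilde X$.

As the degrees on $\widetilde X$ are bounded, the orbit of a K\"ahler class is bounded in $H^{1,1}(\widetilde X,\R)$.
Apply Lemma~\ref{convex} to its convex hull.
Then $L=0$, so $\beta$ is an invariant K\"ahler class.
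\end{proof}

\begin{remark}\label{sharp}
A map $f$ with $\deg f^k\asymp|k|$ as $k\to\pm\infty$ has no equivariant K\"ahler model.
Indeed, on such a model $\deg f^k$ is an exponential polynomial in $k\in\Z$.
It would have the form $ka(k)+b(k)$ with $a,b$ almost periodic.
But an almost periodic function cannot be bounded below by a positive constant near $+\infty$ and be negative near $-\infty$.
\begin{enumerate}
\item \emph{Bigness is needed in Theorem~\ref{main}(2).}
The map $(x,y,z)\mapsto(x,xy,z)$ of $\PP^1\times\PP^1\times\PP^{n-2}$ fixes a nef class of numerical dimension $n-1$, and its degrees grow linearly.
\item \emph{The number of components of $R_g$ must be bounded.}
Let $\tau$ be a translation of infinite order of an elliptic curve $C$.
Let $\phi$ be a nonconstant meromorphic function on $C$ whose zeros and poles are simple and lie in distinct $\tau$-orbits.
Consider $f(x,y)=(\tau x,\phi(x)y)$ on $C\times\PP^1$.
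Each $f^k$ is given by elementary transformations in distinct fibres.
So the Lelong numbers of $T_{f^k}+R_{f^k}$ are bounded, while the degrees grow linearly.
\item \emph{The multiplicities of $R_g$ must be bounded.}
Let $G$ consist of the maps $(x,y)\mapsto(x,y+p(x))$ of $\PP^1\times\PP^1$, with $p\in\mathbb C[x]$.
Only the fibre $x=\infty$ can be contracted.
The general member of the pencil $y+p(x)=\mathrm{const}$ is smooth, so $\nu(T_g)$ is bounded.
Being divisible, $G$ would act trivially on the cohomology of an equivariant K\"ahler model.
But its degrees are unbounded.
\item \emph{The Lelong numbers of $T_g$ must be bounded.}
Bedford and Kim \cite{BK} constructed pseudo-automorphisms of rational threefolds which are not birationally conjugate to automorphisms.
For all their iterates $R_g=0$.
\end{enumerate}
\end{remark}

\end{document}
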